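\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\wtr}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\br}{\approx_{\mathrm{br}}}
\newcommand{\red}[1]{\lfloor #1\rfloor}
\newcommand{\num}[1]{\underline{#1}}

\title{A Universal Language for Weak Bisimilarity,\\ and None for Branching Bisimilarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
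We characterize the operations on labelled transition systems that can be effectively specified in the simply WB cool format of Bloom and van Glabbeek, or under the abstract congruence criteria of Tsampas et al. Up to weak bisimilarity, they are exactly the computable operations that preserve weak bisimilarity \emph{constructively}: some program turns bisimulations between arguments into bisimulations between results. All of them are definable in one finite language. We show that constructivity cannot be dropped. We also show that branching bisimilarity behaves in the opposite way: no effective congruence format is expressively complete for it.
\end{abstract}

\section{Introduction}

A behavioral equivalence supports modular reasoning only if it is a \emph{congruence}. Structural operational semantics offers a general way to secure this property: one restricts the shape of the rules and proves a congruence theorem for all languages that obey the restriction. For strong bisimilarity, the GSOS format~\cite{BIM} and its categorical counterpart~\cite{TP} are the standard examples.

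Weak bisimilarity~\cite{Milner} calls for much tighter restrictions. The \emph{simply WB cool} format of Bloom~\cite{Bloom} and van Glabbeek~\cite{vG11} forbids negative premises and lookahead, and a rule may neither test an argument twice nor keep an argument that it tests. Tsampas, Williams, Nuyts, Devriese and Piessens~\cite{TWNDP} abstracted this format into three criteria on GSOS laws, and remarked that the generality of such criteria is hard to assess. Indeed, a congruence theorem says nothing about what is left out. One would like to know which compositional operations are lost by obeying the criteria, and whether the search for more liberal formats can ever end.

In this work we answer both questions for labelled transition systems. We consider operations computed by arbitrary programs, which read the transitions of their arguments and print those of the result. Such an operation is \emph{constructive} if a second program converts weak bisimulations between arguments into weak bisimulations between results. This notion mentions no rules or syntax. Our main theorem (Theorem~\ref{thm:main}) states that, up to weak bisimilarity, the following classes coincide:
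\begin{itemize}
\item the constructive operations;
\item the operations definable in effective languages that satisfy the three criteria;
\item the operations definable in one fixed, finite, simply WB cool language $\U$.
\end{itemize}
The class contains every operation that preserves weak bisimilarity and is specified by finitely many GSOS rules, or by computably enumerable positive rules of any shape. For those operations the preservation property may be proved by any means. Thus a more liberal format of either kind can offer convenience, but it cannot define a new operation.

For branching bisimilarity~\cite{vGW}, whose cool format is more permissive, the answer is negative (Theorem~\ref{thm:br}). Every effective list of operations that preserve it misses one which also preserves it and is definable by finitely many positive GSOS rules. Hence there is neither a complete effective format nor a universal language.

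\paragraph*{Related work}
The study of operator expressiveness goes back to de Simone~\cite{dS}, who showed that \textsc{Meije} defines the operators in his rule format. Vaandrager~\cite{Vaa} and van Glabbeek~\cite{vG94} gave effective versions. Dsouza and Bloom~\cite{DB} studied the operators definable in CCS and argued for adding a checkpointing operator. Roscoe~\cite{Ros} showed that CSP simulates a class of operators that do not clone running processes. These results measure a calculus against a class of \emph{rules}, as do comparisons between formats for weak semantics~\cite{vG11,FvG,FvGW}. Results that measure a calculus against \emph{computability} concern individual processes~\cite{BBK,Phi,BP,BLT}. Our encoding of enumerable systems by register machines and silent cycles belongs to that tradition. We know of no earlier rule-free characterization of the operations of a format for weak bisimilarity, and of no earlier impossibility result like Theorem~\ref{thm:br}.

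The main theorem is in the spirit of the Myhill--Shepherdson theorem~\cite{MS}. Its closest technical relative is the correspondence between computable functors and effective interpretations, due to Harrison-Trainor, Melnikov, Miller and Montalb\'an~\cite{HMMM}. The device of running a witness program on a finite part of the identity map, which we use in Proposition~\ref{prop:plan}, is theirs. In our setting the witnesses are bisimulations and need not satisfy any functor laws.

\paragraph*{Paper outline}
Section~\ref{sec:prelim} recalls the three criteria, defines constructive operations and introduces two running examples. Section~\ref{sec:weak} derives a normal form for these operations, implements it in $\U$ and concludes with the main theorem. Section~\ref{sec:br} treats branching bisimilarity. The cool format and two auxiliary proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

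\subsection{Transition systems and operations}

Fix a finite set $\Delta$ of visible actions and let $\Delta_\tau=\Delta\cup\{\tau\}$. A \emph{system} is a countable labelled transition system, over $\Delta_\tau$ unless stated otherwise. A \emph{process} is a system with an initial state. We write $x\wtr{\tau}y$ for a possibly empty sequence of $\tau$-steps, and $x\wtr{a}y$ for $x\wtr{\tau}\tr{a}\wtr{\tau}y$ when $a$ is visible.

A relation $R$ is a \emph{weak bisimulation} if, whenever $x\,R\,x'$ and $x\tr{\alpha}y$, there is $x'\wtr{\alpha}y'$ with $y\,R\,y'$, and symmetrically. It then also matches weak transitions by weak transitions. It is a \emph{branching bisimulation} if instead either $\alpha=\tau$ and $y\,R\,x'$, or there is $x'\wtr{\tau}x''\tr{\alpha}y'$ with $x\,R\,x''$ and $y\,R\,y'$, and symmetrically. The largest such relations are equivalences, written $\approx$ and $\br$, and $\br$ is contained in $\approx$. We let $\simeq$ range over the two.

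A $\tau$-step is \emph{inert} if it stays within a $\br$-class. The stuttering property~\cite{vGW,Bas} gives the following fact.
\begin{quote}
$(*)$\quad If $x\br x'$ and $x\tr{\alpha}y$ is not inert, then $x'$ can perform a sequence of inert steps followed by an $\alpha$-step to some $y'\br y$.
\end{quote}

\begin{definition}
An \emph{operation} $F$ of arity $k\geq1$ assigns a process $F(X;\vec x)$ to each system $X$ and tuple $\vec x=(x_0,\dots,x_{k-1})$ of its states. It \emph{preserves} $\simeq$ if $F(X;\vec x)\simeq F(X';\vec x')$ whenever $x_i\simeq x'_i$ for all $i$. We write $F\simeq F'$ if $F(X;\vec x)\simeq F'(X;\vec x)$ for all $X$ and $\vec x$.
\end{definition}

\subsection{Languages and the three criteria}

A \emph{language} consists of a signature, a finite set $A\supseteq\Delta$ of visible actions, and a set of rules. Actions outside $\Delta$ are \emph{auxiliary}. For a system $X$, the rules define a system of \emph{terms over $X$}, in which the states of $X$ act as constants with their given transitions. A term $C$ in $k$ variables \emph{defines $F$ up to $\simeq$} if $C(\vec x)\simeq F(X;\vec x)$ for all $X$ and $\vec x$.

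\begin{definition}\label{def:eff}
A language is \emph{effective} if its signature is computable and one of the following holds.
\begin{enumerate}
\item[(E1)] Its rules form a computably enumerable (c.e.) set. Each has finitely many premises $t\tr{\alpha}t'$ between arbitrary terms, and the transitions are the derivable ones.
\item[(E2)] It has finitely many rules, all in the GSOS format. Negative premises are allowed.
\end{enumerate}
\end{definition}

The GSOS and simply WB cool formats are recalled in Appendix~\ref{app:cool}. A GSOS language induces a law $\lambda:\Sigma^*(\mathrm{Id}\times T)\Rightarrow T\Sigma^*$ for the monad $T=\mathcal P_c(A_\tau\times\mathrm{Id})$ of~\cite{Bre}. For a coalgebra $f:X\to TX$, let $\overline f=\lambda\circ\Sigma^*\langle\mathrm{id},f\rangle$ be the system of terms over $X$, and let $f^*$ be the system of weak transitions of $f$. Write $\eta$ for the unit of $T$, $\diamond$ for Kleisli composition, and $\leq$ for inclusion of transitions. The \emph{three criteria} of~\cite{TWNDP} are continuity, unitality and observability. They require, for all ascending chains $(f_i)$ and all $f$,
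\[
\overline{\textstyle\bigvee_i f_i}=\textstyle\bigvee_i\overline{f_i},\qquad
\overline{\eta\vee f}\leq(\overline f)^*,\qquad
\overline{f\diamond f}\leq(\overline f)^*.
\]

\begin{theorem}[\cite{TWNDP}]\label{thm:known}
Every simply WB cool language satisfies the three criteria. If a GSOS law satisfies them, then $(\overline{f^*})^*=(\overline f)^*$ for every coalgebra $f$.
\end{theorem}

It follows that every term of a language satisfying the criteria preserves $\approx$. Indeed, weakly bisimilar arguments are strongly bisimilar for $f^*$. The resulting terms are then strongly bisimilar for $\overline{f^*}$, as in any GSOS language, and so weakly bisimilar for $\overline f$.

\subsection{Constructive operations}

A \emph{listing} of a set is an infinite sequence of elements of that set and blanks, in which every element occurs. A \emph{presentation} $p$ is a listing of a subset of $\N\times\Delta_\tau\times\N$. It describes a system $X_p$ with state set $\N$.

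A \emph{program} $\Phi$ computably assigns to each finite sequence $\sigma$ a finite set $\Phi[\sigma]$, which can only grow when $\sigma$ is extended. This is the output printed after reading $\sigma$. For an infinite input $p$, we let $\Phi(p)$ be the union of the sets $\Phi[\sigma]$ over the prefixes $\sigma$ of $p$. Programs with several inputs read them in lockstep. Any oracle machine that prints a set can be put in this form.

A program $\Phi$ that prints transitions \emph{computes $F$ up to $\simeq$} if, for every $p$, the system $\Phi(p)$ with initial state $0$ is $\simeq$-equivalent to $F(X_p;0,\dots,k-1)$.

\begin{definition}\label{def:constr}
An operation $F$ that preserves $\approx$ is \emph{constructive} if there are programs $\Phi$ and $\Psi$ such that
\begin{enumerate}
\item $\Phi$ computes $F$ up to $\approx$;
\item whenever $r$ lists a weak bisimulation between $X_p$ and $X_{p'}$ containing $(i,i)$ for all $i<k$, the set $\Psi(p,p',r)$ is a weak bisimulation between $\Phi(p)$ and $\Phi(p')$ containing $(0,0)$.
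\end{enumerate}
It is \emph{generic} if this holds with item 2 required only when $r$ lists an isomorphism $X_p\to X_{p'}$ that fixes $0,\dots,k-1$.
\end{definition}

The name reflects the reading of constructive proofs as programs on infinite sequences~\cite{KV}: $\Psi$ is the computational content of a congruence proof. Genericity asks only that we can track the effect of renaming states. Neither notion assumes that $\Phi$ is monotone in the set of transitions, or that it ignores the names and order in which they are listed.

\begin{example}[Lookahead]\label{ex:live}
The process $\op{live}(X;x)$ has the states of $X$ and initial state $x$. For $a\in\Delta$, it has a transition $y\tr{a}y'$ if, in $X$, we have $y\wtr{a}y'$ and $y'$ can weakly perform some visible action. This operation is constructive: $\Phi$ searches for such transitions, and $\Psi$ copies its third input. The obvious rule for it uses lookahead and is not in the GSOS format.
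\end{example}

\begin{example}[A case distinction]\label{ex:lim}
Fix $a\in\Delta$. Let $\op{case}(X;x)$ be $\sum_{m\geq1}a^m$ if $x$ can weakly perform $a$, and $a^\omega$ otherwise. This operation preserves $\approx$. It is also computable. The program extends an $a$-path from $0$ by one edge per input symbol, until it sees that the argument can weakly perform $a$. It then abandons this path and prints fresh $a$-paths of every finite length from $0$.
\end{example}

\section{Completeness for weak bisimilarity}\label{sec:weak}

A term can hold only finitely many states of its arguments, and a GSOS rule cannot see their names. A program has neither limitation. We first show that a generic operation does not need this extra power, and then implement what remains by cool rules.

\subsection{Probes and plans}

Fix the arity $k$. A \emph{shape} is a finite or infinite sequence
\[
(i_k,\alpha_k,k),\ (i_{k+1},\alpha_{k+1},k+1),\ \dots\qquad\text{with } i_j<j \text{ and } \alpha_j\in\Delta_\tau .
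\]
It describes a forest with roots $0,\dots,k-1$. A shape of length $n$ has the \emph{nodes} $0,\dots,k+n-1$. An infinite shape is in particular a presentation.

\begin{definition}
A \emph{probe} of $(X;x_0,\dots,x_{k-1})$ is a shape together with a state $x_j$ for each node $j\geq k$, such that $x_{i_j}\wtr{\alpha_j}x_j$. An infinite probe is \emph{full} if, for every node $i$ and every $x_i\wtr{\alpha}y$, there are infinitely many $j$ with $(i_j,\alpha_j,x_j)=(i,\alpha,y)$.
\end{definition}

\begin{lemma}\label{lem:probe}
Let $\pi$ be a finite probe.
\begin{enumerate}
\item $\pi$ extends to a full probe.
\item If $S$ is the shape of a full probe, then each state $i$ of $X_S$ is weakly bisimilar to $x_i$.
\item If $S$ and $S'$ are the shapes of two full extensions of $\pi$, there is an isomorphism $X_S\to X_{S'}$ that fixes every node of $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
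Each node has countably many weak transitions, and at least one, since $x_i\wtr{\tau}x_i$. Dovetailing gives item 1. For item 2, the relation $\{(i,x_i)\mid i\in\N\}$ is a weak bisimulation.

For item 3, we build the isomorphism level by level. It fixes the roots, preserves attached states, fixes the nodes of $\pi$, and maps the other nodes to nodes outside $\pi$. Suppose that $i$ has been mapped to $i'$. For each $\alpha$ and $y$, the $\alpha$-children carrying $y$ form a countably infinite set for both $i$ and $i'$, or an empty set for both. Those children that belong to $\pi$ form the same finite set on both sides, because either $i=i'$ is a node of $\pi$ or there are none. Map these identically, and the remaining children by any bijection.
\end{proof}

\begin{definition}
A \emph{plan} is a c.e.\ set $\Theta$ of \emph{moves} $(t,m)\tr{\alpha}(t',m')$, where $t$ is a prefix of the finite shape $t'$ and $m,m'\in\N$. It determines an operation $G_\Theta$. The states of $G_\Theta(X;\vec x)$ are the pairs $(\pi,m)$ with $\pi$ a finite probe and $m\in\N$. The initial state consists of the probe of length zero and the number $0$. There is a transition $(\pi,m)\tr{\alpha}(\pi',m')$ if $\pi'$ extends $\pi$, possibly trivially, and $\Theta$ contains the move $(t,m)\tr{\alpha}(t',m')$, where $t,t'$ are the shapes of $\pi,\pi'$.
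\end{definition}

\begin{lemma}\label{lem:planconstr}
For every plan $\Theta$, the operation $G_\Theta$ is constructive.
\end{lemma}
\begin{proof}
Let $R$ be a weak bisimulation relating the arguments. Relate $(\pi,m)$ to $(\pi',m)$ when the probes have the same shape and their states are related by $R$ node by node. Any extension of one probe can be copied, one node at a time, to a related extension of the other. So this relation is a strong bisimulation, and it contains the pair of initial states.

Being a finite probe of $X_p$ is semidecidable from $p$. Number the candidate states computably, with the initial state numbered $0$. Then $G_\Theta(X_p;0,\dots,k-1)$ can be enumerated from $p$, and the above relation can be enumerated from $p$, $p'$ and a listing of $R$.
\end{proof}

\begin{example}[Continuation of Example~\ref{ex:live}]
A plan for $\op{live}$ uses the number $m$ as a pointer to a node. If $t$ has $\ell$ nodes, $m<\ell$ and $a,b\in\Delta$, it contains the move $(t,m)\tr{a}(t',\ell)$, where $t'$ is $t$ followed by $(m,a,\ell)$ and $(\ell,b,\ell+1)$.
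\end{example}

\begin{example}[Continuation of Example~\ref{ex:lim}]\label{ex:noplan}
There is no plan with $G_\Theta\approx\op{case}$. Let $X$ have one state $x$ and no transitions, and let $X'$ add the loop $x\tr{a}x$. Every probe of $X$ is a probe of $X'$, so every run of $G_\Theta(X;x)$ is a run of $G_\Theta(X';x)$. Having a run with infinitely many $a$-steps is invariant under $\approx$. But $\op{case}(X;x)=a^\omega$ has such a run, and $\op{case}(X';x)=\sum_m a^m$ does not.
\end{example}

\subsection{A plan for every generic operation}

The idea is to feed $\Phi$ the shape of a growing probe. The difficulty is that the behavior of an output state may depend on how the probe is completed later. A plan that enters such a state too early would mix several behaviors. The program $\Psi$ tells us when it is safe to enter.

\begin{proposition}\label{prop:plan}
If $F$ is generic, then $F\approx G_\Theta$ for some plan $\Theta$.
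\end{proposition}
\begin{proof}
Let $\Phi$ and $\Psi$ witness genericity. Let $\iota=((0,0),(1,1),\dots)$, and let $\iota_n$ be its prefix of length $n$. Call $m\in\N$ \emph{settled at} a shape $t$ of length $n$ if $m=0$ or $\Psi[t,t,\iota_n]$ contains a pair of the form $(m,m')$. This property is decidable, and it persists when $t$ is extended. Define $\Theta$ to consist of the moves
\[
(t,m)\tr{\alpha}(t',m')\quad\text{such that $t'$ extends $t$, $(m,\alpha,m')\in\Phi[t']$, and $m'$ is settled at $t'$.}
\]
Fix $X$ and $\vec x$. For an infinite shape $S$, write $m^S$ for the state $m$ of $\Phi(S)$.

\medskip\noindent\emph{Claim 1. The set of numbers settled at some prefix of $S$ is closed under the transitions of $\Phi(S)$.}

This set is the domain of $\Psi(S,S,\iota)$, which is a weak bisimulation on $\Phi(S)$ containing $(0,0)$. The domain of a weak bisimulation is closed under transitions.

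\medskip\noindent\emph{Claim 2. If $m$ is settled at the shape $t$ of a finite probe $\pi$, and $S,S'$ are the shapes of full extensions of $\pi$, then $m^S\approx m^{S'}$.}

Take the isomorphism $h$ from Lemma~\ref{lem:probe}(3), and list it as $r=((0,h(0)),(1,h(1)),\dots)$. Then $\Psi(S,S',r)$ is a weak bisimulation containing $(0,0)$, which settles the case $m=0$. Otherwise let $(m,m')\in\Psi[t,t,\iota_n]$, where $n$ is the length of $t$. Since $h$ fixes the nodes of $\pi$, the listing $r$ begins with $\iota_n$. Hence $(m,m')$ belongs to both $\Psi(S,S',r)$ and $\Psi(S',S',\iota)$. This gives $m^S\approx (m')^{S'}\approx m^{S'}$.

\medskip
Now define a relation $R$ between $G_\Theta(X;\vec x)$ and $F(X;\vec x)$. Put $(\pi,m)\,R\,z$ if $m$ is settled at the shape of $\pi$, and $z\approx m^S$ for the shape $S$ of some full extension of $\pi$. By Claim 2, the last condition then holds for every full extension.

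The initial states are related. Indeed, for the shape $S$ of any full probe,
\[
0^S\approx F(X_S;0,\dots,k-1)\approx F(X;\vec x),
\]
by Lemma~\ref{lem:probe}(2) and because $F$ preserves $\approx$. It remains to show that $R$ is a weak bisimulation. Let $(\pi,m)\,R\,z$.
\begin{itemize}
\item Suppose $(\pi,m)\tr{\alpha}(\pi',m')$. Choose a full extension of $\pi'$, with shape $S$. It also extends $\pi$, so $z\approx m^S$. By the definition of $\Theta$ we have $m\tr{\alpha}m'$ in $\Phi(S)$, so $z\wtr{\alpha}z'$ for some $z'\approx(m')^S$. As $m'$ is settled at the shape of $\pi'$, we get $(\pi',m')\,R\,z'$.
\item Suppose $z\tr{\alpha}z'$. Choose a full extension of $\pi$, with shape $S$. Since $z\approx m^S$, there is a path $m=m_0\to\dots\to m_d$ in $\Phi(S)$ that realizes $\wtr{\alpha}$ and has $m_d^S\approx z'$. If $d=0$, then $(\pi,m)\,R\,z'$. Otherwise, by Claim 1, the full probe has a finite prefix $\pi'$ extending $\pi$ whose shape $t'$ is so long that $\Phi[t']$ contains the path and every $m_i$ is settled at $t'$. Then
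\[
(\pi,m_0)\to(\pi',m_1)\to\dots\to(\pi',m_d)
\]
is a path in $G_\Theta(X;\vec x)$ with the same labels, and $(\pi',m_d)\,R\,z'$.\qedhere
\end{itemize}
\end{proof}

\subsection{A universal language}

A move of a plan tests many states at once, whereas a cool rule tests each argument at most once. The language $\U$ therefore executes a move as a transaction. It runs copies of stored states one step at a time, and it can roll back until the moment it commits.

The auxiliary actions of $\U$ are $\op{hd}$, $\op{tl}$ and the \emph{commands}
\[
\op{push},\qquad ?\beta\quad(\beta\in\Delta_\tau\cup\{\op{hd},\op{tl}\}),\qquad !\alpha\quad(\alpha\in\Delta_\tau).
\]
All commands, including $?\tau$ and $!\tau$, are visible actions. There are three groups of operators.

\paragraph*{Data}
The operators $\op{zero}$, $\op{succ}$ and $\op{cons}$ have the axioms
\[
\op{zero}\tr{\op{hd}}\op{zero},\qquad
\op{succ}(x)\tr{\op{tl}}x,\qquad
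\op{cons}(x,y)\tr{\op{hd}}x,\qquad
\op{cons}(x,y)\tr{\op{tl}}y .
\]
We write $\num n$ for $\op{succ}^n(\op{zero})$, and
\[
\op{st}(x_0,\dots,x_{\ell-1})=\op{cons}(x_{\ell-1},\dots\op{cons}(x_0,\op{zero})\dots).
\]
For a finite probe $\pi$, the term $\op{st}(\pi)$ stores the states at all its nodes.

\paragraph*{Controllers}
Let $E$ be the disjoint union of all c.e.\ systems labelled by commands, coded as a c.e.\ set of triples $(n,\gamma,n')$. By~\cite{Min}, there is a nondeterministic counter machine with a start state $q_0$ and a state $q_\gamma$ for each command $\gamma$, which has the following property. Started in $q_0$ with $n$ in its first counter and zero in the others, it can reach $q_\gamma$ with $n'$ in its first counter if and only if $(n,\gamma,n')\in E$.

Fix such a machine. Each of its states $q$ gives an operator $\op m_q(x,r_1,\dots,r_d)$, where $d$ is the number of counters. Put $\op{ctl}(x)=\op m_{q_0}(x,x,\op{zero},\dots,\op{zero})$. An increment, decrement or zero test of counter $i$, leading from $q$ to $q'$, gives respectively the rule
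\begin{gather*}
\op m_q(x,\vec r)\tr{\tau}\op m_{q'}(x,\vec r\,[\op{succ}(r_i)/r_i]),\\[1ex]
\frac{r_i\tr{\op{tl}}y}{\op m_q(x,\vec r)\tr{\tau}\op m_{q'}(x,\vec r\,[y/r_i])},\qquad
\frac{r_i\tr{\op{hd}}y}{\op m_q(x,\vec r)\tr{\tau}\op m_{q'}(x,\vec r\,[y/r_i])}.
\end{gather*}
We add patience rules for all the arguments $r_i$, and for all $q$ and $\gamma$ the axioms
\[
\op m_q(x,\vec r)\tr{\tau}\op{ctl}(x),\qquad\qquad \op m_{q_\gamma}(x,\vec r)\tr{\gamma}\op{ctl}(r_1).
\]

\paragraph*{Transactions}
The operator $\op u(c_0,s_0,c,s,w)$ holds a saved controller $c_0$, a saved store $s_0$, their current versions $c$ and $s$, and a working process $w$. Put $\op{run}(c,s)=\op u(c,s,c,s,s)$, and abbreviate $\op u(c_0,s_0,c,s,w)$ to $v$. There are patience rules for $c_0$, $c$ and $w$, and the following rules, where $\beta\in\Delta\cup\{\op{hd},\op{tl}\}$ and $\alpha\in\Delta_\tau$:
\begin{gather*}
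\text{read: }\frac{c\tr{?\beta}c'\qquad w\tr{\beta}w'}{v\tr{\tau}\op u(c_0,s_0,c',s,w')}
\qquad\quad
\text{push: }\frac{c\tr{\op{push}}c'}{v\tr{\tau}\op u(c_0,s_0,c',\op{cons}(w,s),\op{cons}(w,s))}\\[1ex]
\text{commit: }\frac{c\tr{!\alpha}c'}{v\tr{\alpha}\op{run}(c',s)}
\qquad\quad
\text{abort: }\ v\tr{\tau}\op{run}(c_0,s_0).
\end{gather*}

This completes the definition of $\U$. It has finitely many operators and rules, and it is simply WB cool (Appendix~\ref{app:cool}).

\begin{lemma}\label{lem:ctl}
Every term reachable from $\op{ctl}(\num n)$ by $\tau$-steps can return to it by a $\tau$-step. Taken together, these terms have exactly the following visible transitions: a $\gamma$-step to $\op{ctl}(\num{n'})$ for each $(n,\gamma,n')\in E$.
\end{lemma}
\begin{proof}
Numerals have no $\tau$-steps. So the terms in question are the $\op m_q(\num n,\num{n_1},\dots,\num{n_d})$ for which the machine, started on $n$, can reach state $q$ with counter values $n_1,\dots,n_d$. Both statements now follow from the last two axioms for controllers.
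\end{proof}

\begin{proposition}\label{prop:impl}
For every plan $\Theta$ there is $e\in\N$ such that the term
\[
C_e=\op{run}(\op{ctl}(\num e),\op{st}(x_0,\dots,x_{k-1}))
\]
defines $G_\Theta$ up to $\br$, and hence up to $\approx$.
\end{proposition}
\begin{proof}
We build a c.e.\ system $Q$ labelled by commands. Its states include all pairs $(t,m)$. Consider a move $(t,m)\tr{\alpha}(t',m')$ in which $t'$ adds the edges $(i_j,\alpha_j,j)$ for $\ell\leq j<\ell'$. For this move, $Q$ has a path from $(t,m)$ to $(t',m')$, through fresh intermediate states, labelled
\[
B_\ell\cdots B_{\ell'-1}\;!\alpha,\qquad\text{where}\quad
B_j=(?\op{tl})^{\,j-1-i_j}\;?\op{hd}\;\,?\alpha_j\;\,\op{push}.
\]
The letter $?\alpha_j$ is omitted when $\alpha_j=\tau$. The system $Q$ is a component of $E$. Let $c_{t,m}$ be the term $\op{ctl}(\num n)$, where $n$ is the code in $E$ of the state $(t,m)$. Let $e$ be the code of the pair consisting of the empty shape and $0$.

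Suppose that $s=w=\op{st}(x_0,\dots,x_{j-1})$ and that the controller performs the block $B_j$. The commands $?\op{tl}$ and $?\op{hd}$ set $w$ to $x_{i_j}$. The patience rule for $w$, together with $?\alpha_j$ if it is present, then moves $w$ to a state $y$ with $x_{i_j}\wtr{\alpha_j}y$. Every such $y$ can be obtained. Finally, $\op{push}$ sets both $s$ and $w$ to $\op{st}(x_0,\dots,x_{j-1},y)$. Thus the possible results of $B_j$ are exactly the extensions of the probe by the edge $(i_j,\alpha_j,j)$.

For a state $g=(\pi,m)$ of $G_\Theta(X;\vec x)$, where $\pi$ has shape $t$, put $\hat g=\op{run}(c_{t,m},\op{st}(\pi))$. An \emph{attempt of $g$} is a term reachable from $\hat g$ by steps whose last rule is not commit. All such steps are silent. We make three observations.
\begin{enumerate}
\item Every attempt of $g$ can return to $\hat g$ through attempts of $g$. Its second argument is $\op{st}(\pi)$, and its first is reachable from $c_{t,m}$ by $\tau$-steps. By Lemma~\ref{lem:ctl} and patience, the first argument can be restored to $c_{t,m}$. An abort then gives $\hat g$.
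\item If an attempt of $g$ commits with label $\alpha$, the target is $\hat g'$ for some transition $g\tr{\alpha}g'$. To see this, consider the steps since the last abort, or since $\hat g$ if there was none. By Lemma~\ref{lem:ctl}, the controller has followed the path in $Q$ of a single move $(t,m)\tr{\alpha}(t',m')$, and it ends in $c_{t',m'}$. By the analysis of blocks, the store is $\op{st}(\pi')$ for an extension $\pi'$ of $\pi$ with shape $t'$.
\item If $g\tr{\alpha}g'$, then $\hat g$ can reach an attempt of $g$ that commits with label $\alpha$ to $\hat g'$. It suffices to follow the path of the corresponding move, choosing the states of the extended probe.
\end{enumerate}
Hence relating each $g$ to all its attempts gives a branching bisimulation. For the initial state $g$ we have $\hat g=C_e(\vec x)$.
\end{proof}

\subsection{The completeness theorem}

One more ingredient connects arbitrary effective languages to programs. For a term $C$, let $F_C(X;\vec x)$ be the process $C(\vec x)$ with all transitions that carry auxiliary labels removed. If $C$ defines $F$ up to $\simeq$, then $F_C\simeq F$. The next lemma is proved in Appendix~\ref{app:prog}.

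\begin{lemma}\label{lem:prog}
From an effective language and a term $C$ one can compute programs $\Phi$ and $\Psi$ with the following properties.
\begin{enumerate}
\item If $F_C$ preserves $\simeq$, then $\Phi$ computes $F_C$ up to $\simeq$.
\item If $r$ lists an isomorphism $X_p\to X_{p'}$ fixing $0,\dots,k-1$, then $\Psi(p,p',r)$ is an isomorphism $\Phi(p)\to\Phi(p')$ fixing $0$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Main theorem]\label{thm:main}
For an operation $F$, the following are equivalent, where definability is up to weak bisimilarity.
\begin{enumerate}
\item[(i)] $F$ is constructive.
\item[(ii)] $F$ is generic.
\item[(iii)] $F$ preserves $\approx$ and is definable in some effective language.
\item[(iv)] $F$ is definable in an effective GSOS language that satisfies the three criteria.
\item[(v)] $F$ is defined by one of the terms $C_e$ of the finite simply WB cool language $\U$.
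\end{enumerate}
\end{theorem}
\begin{proof}
An isomorphism is a weak bisimulation, so (i) implies (ii). If (ii) holds, then $F\approx G_\Theta$ for some plan by Proposition~\ref{prop:plan}. This gives (i) by Lemma~\ref{lem:planconstr}, and (v) by Proposition~\ref{prop:impl}. Theorem~\ref{thm:known} and the observation following it show that (v) implies (iv) and that (iv) implies (iii). Finally, (iii) implies (ii) by Lemma~\ref{lem:prog}.
\end{proof}

The operator $\op u$ performs no auxiliary actions, and all its targets have $\op u$ at the top. So every $C_e$ defines an operation, and we obtain an effective syntax.

\begin{corollary}\label{cor:list}
For each arity, the terms $C_0,C_1,\dots$ define only operations that preserve $\approx$. Up to $\approx$, they define every operation that preserves $\approx$ and is definable in any effective language.
\end{corollary}

\begin{remark}
Constructivity cannot be weakened to computability together with preservation of $\approx$. The operation $\op{case}$ has both of these properties. By Example~\ref{ex:noplan} and Proposition~\ref{prop:plan} it is not generic, so no effective language defines it.
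\end{remark}

\section{Incompleteness for branching bisimilarity}\label{sec:br}

We now show that Corollary~\ref{cor:list} has no analogue for $\br$. Assume that $\Delta$ contains two distinct actions $a$ and $b$. The argument rests on the fact that branching bisimilarity counts non-inert steps. An operation that preserves it can be forced to take an arbitrary computable number of such steps.

\subsection{Slow operations}

Let $K$ be an infinite decidable set of positive integers. For a word $\vec x=x_0\cdots x_n$ and pairwise distinct $r_1,\dots,r_n\in K$, put
\[
W(\vec x,\vec r)=(x_0x_1)^{r_1}(x_1x_2)^{r_2}\cdots(x_{n-1}x_n)^{r_n}\,x_n .
\]
The positive GSOS language $\mathcal L_K$ has a constant $\op{nil}$, an operator $\op d$ of each positive arity, and an operator $\op{ch}$ of each arity. We write argument lists as words. The rules, for all such $\vec x$ and $\vec r$, are
\begin{gather*}
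\frac{x_n\tr{\tau}y}{\op d(\vec x)\tr{\tau}\op d(\vec x\,y)}\qquad\qquad
\frac{x_n\tr{a}y}{\op d(\vec x)\tr{a}\op{ch}(W(\vec x,\vec r))}\\[1ex]
\op{ch}(y\,w)\tr{b}y\qquad\quad
\op{ch}(y\,w)\tr{\tau}\op{ch}(w)\qquad\quad
\op{ch}(\varepsilon)\tr{a}\op{nil}.
\end{gather*}
Let $D_K(X;x)$ be the process $\op d(x)$. It records a silent path of its argument and then replays the path, oscillating across each step. An oscillation across an inert step is unobservable.

\begin{lemma}\label{lem:pres}
$D_K$ preserves $\br$.
\end{lemma}
\begin{proof}
By taking a disjoint union, we may work in a single system $X$. For a word $w$ of states, let $\red w$ be its sequence of $\br$-classes with adjacent repetitions removed.

We first observe that the set of all $\red{W(\vec x,\vec r)}$, as $\vec r$ varies, depends only on $\red{\vec x}$. If $x_{i-1}\br x_i$, deleting the block $(x_{i-1}x_i)^{r_i}$ does not change $\red{W(\vec x,\vec r)}$, because that block is followed by $x_i$. The exponents of the remaining blocks are pairwise distinct members of $K$. Every such choice of exponents occurs, since $K$ is infinite and so has unused values for the deleted blocks.

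Let $R$ be the relation consisting of $\br$ on $X$, the pair $(\op{nil},\op{nil})$, the pairs $(\op{ch}(w),\op{ch}(w'))$ with $\red w=\red{w'}$, and the pairs $(\op d(\vec x),\op d(\vec x'))$ with $\red{\vec x}=\red{\vec x'}$. It is symmetric. We check that it is a branching bisimulation.

Consider $(\op{ch}(w),\op{ch}(w'))$. Visible steps are matched directly, because both words are empty or their first letters are equivalent. A $\tau$-step that leaves $\red w$ unchanged is matched by doing nothing. Any other $\tau$-step removes the first class of $\red w$. It is matched by deleting the initial letters of $w'$ that lie in this class, and all but the last of these deletions leave $\red{w'}$ unchanged.

Consider $(\op d(\vec x),\op d(\vec x'))$. The last letters of $\vec x$ and $\vec x'$ are equivalent. A step derived from an inert step $x_n\tr{\tau}y$ is matched by doing nothing. Otherwise the premise $x_n\tr{\alpha}y$ is matched, by $(*)$, with inert steps through a word $\vec z$ of states followed by an $\alpha$-step to some $y'\br y$. Then $\op d(\vec x')$ reaches $\op d(\vec x'\vec z)$ through states related to $\op d(\vec x)$. If $\alpha=\tau$, it continues to $\op d(\vec x'\vec z\,y')$, which is related to $\op d(\vec x\,y)$. If $\alpha=a$, the opening observation supplies exponents that lead to a related $\op{ch}$-term.
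\end{proof}

Let $Z_N$ be the process with initial state $0$ and transitions
\[
0\tr{\tau}1\tr{\tau}\cdots\tr{\tau}N\tr{a}N .
\]
Let $Y_N$ be $Z_N$ with the further transitions $i\tr{b}i+1$ for $i<N$. Then $Z_N\br Z_0$. In $Y_N$, however, the states $0,\dots,N$ are pairwise inequivalent, because $N-i$ is the largest number of $b$-steps on a path from $i$. Call a path from the initial state of a process \emph{successful} if its sequence of visible labels is $aa$. The existence of a successful path is invariant under $\br$.

\begin{lemma}\label{lem:slow}
Let $N\geq1$ and $P\br D_K(Y_N)$. The length of every successful path of $P$ is at least the $N$-th smallest element of $K$.
\end{lemma}
\begin{proof}
Let $P$ have a successful path of length $L$. Matching it step by step with $(*)$ gives a successful path of $D_K(Y_N)$ with at most $L$ non-inert steps. This path must reach $\op d(0\,1\cdots N)$, take an $a$-step to some $\op{ch}(y_1\cdots y_m)$ with $y_1\cdots y_m=W(0\,1\cdots N,\vec r)$, and traverse the entire chain
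\[
s_1\tr{\tau}s_2\tr{\tau}\cdots\tr{\tau}s_{m+1},\qquad s_i=\op{ch}(y_i\cdots y_m).
\]

Suppose that $i<m$ and $s_i\br s_{i+1}$. Let $j$ be the largest index with $s_j\br s_i$. Then $s_j$ has no inert step, so by $(*)$ it matches both $s_i\tr{b}y_i$ and $s_{i+1}\tr{b}y_{i+1}$ directly. Hence $j\leq m$ and $y_i\br y_j\br y_{i+1}$, which in $Y_N$ means $y_i=y_{i+1}$.

So each pair of adjacent distinct letters gives a non-inert step. The $i$-th block of $W(0\,1\cdots N,\vec r)$ contains at least $r_i$ such pairs. Thus $L\geq\max_i r_i$, and $r_1,\dots,r_N$ are distinct elements of $K$.
\end{proof}

The language $\mathcal L_K$ is effective but infinite. The construction of $\U$ lets us replace it by a finite one, as shown in Appendix~\ref{app:finite}.

\begin{lemma}\label{lem:finite}
$D_K$ is definable up to $\br$ in a finite positive GSOS language.
\end{lemma}

\subsection{No complete format}

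\begin{theorem}\label{thm:br}
Let $\Phi_0,\Phi_1,\dots$ be a computable sequence of programs, where $\Phi_e$ computes, up to $\br$, a unary operation $F_e$ that preserves $\br$. Then there is a unary operation $D$ that preserves $\br$, is definable up to $\br$ in a finite positive GSOS language, and satisfies $D\not\br F_e$ for all $e$.
\end{theorem}
\begin{proof}
Fix presentations $z_N$ of $Z_N$, computable uniformly in $N$. Call $e$ \emph{active at $N$} if $e\leq N$ and $\Phi_e$ prints a successful path after reading the first $N$ symbols of $z_0$. This property is decidable.

Suppose that $e$ is active at $N$. Since $Z_N\br Z_0$ and $F_e$ preserves $\br$, the process $\Phi_e(z_N)$ has a successful path. We can therefore search for a prefix $\sigma_{e,N}$ of $z_N$ and a successful path in $\Phi_e[\sigma_{e,N}]$, and this search terminates. Let $L(e,N)$ be the length of the path found. Define $\kappa(0)=0$ and
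\[
\kappa(N)=1+\max\bigl(\{\kappa(N-1)\}\cup\{L(e,N)\mid e\text{ is active at }N\}\bigr).
\]
The function $\kappa$ is total, computable and strictly increasing. So $K=\{\kappa(N)\mid N\geq1\}$ is infinite and decidable. By Lemmas~\ref{lem:pres} and~\ref{lem:finite}, the operation $D=D_K$ has the first two required properties.

Suppose that $D\br F_e$. The process $D(Z_0)$ has a successful path, so $e$ is active at some $N\geq1$. Every transition of $Z_N$ is a transition of $Y_N$, so $\sigma_{e,N}$ extends to a presentation $p$ of $Y_N$. Then $\Phi_e(p)\br D_K(Y_N)$, and $\Phi_e(p)$ has a successful path of length $L(e,N)<\kappa(N)$. This contradicts Lemma~\ref{lem:slow}.
\end{proof}

Note that the theorem assumes nothing about how the $F_e$ are proved to preserve $\br$.

\begin{corollary}\label{cor:br}
Consider a computable sequence of effective languages in which every term preserves $\br$ on all systems. Some operation that preserves $\br$, and is definable up to $\br$ in a finite positive GSOS language, is not definable up to $\br$ in any language of the sequence.
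\end{corollary}
\begin{proof}
Removing transitions with auxiliary labels preserves $\br$. So $F_C$ preserves $\br$ for each unary term $C$ of each language in the sequence. Lemma~\ref{lem:prog} gives a computable sequence of programs for these operations, and Theorem~\ref{thm:br} applies.
\end{proof}

The corollary applies to a single effective language, so there is no universal language for $\br$. It also applies to the finite GSOS languages accepted by any decidable or semidecidable format that guarantees preservation of $\br$.

\section{Conclusion}

For labelled transition systems, the three criteria and the simply WB cool format lose no constructive operation, and one finite language expresses all such operations. For branching bisimilarity, every effective congruence format can be strictly extended in expressive power. The difference lies in the treatment of silent paths: weak bisimilarity allows them to be shortened, while branching bisimilarity retains the number of non-inert steps.

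The language $\U$ relies on silent cycles, so the main theorem does not address divergence-sensitive equivalences. We have also considered the criteria for only one behavior monad. Whether they are complete for other order-enriched monads, in particular probabilistic ones, remains open.

\appendix

\section{The simply WB cool rule format}\label{app:cool}

A \emph{GSOS rule} has a conclusion $o(x_1,\dots,x_n)\tr{\alpha}t$ and finitely many premises. Each premise is either positive, $x_i\tr{\beta}y$, or negative, stating that $x_i$ has no $\beta$-transition. The variables $x_i$ and $y$ are all distinct, and $t$ contains no others. The rule \emph{tests} the $x_i$ that occur in its premises and \emph{receives} the variables $y$. The \emph{patience rule} for position $i$ derives $o(\vec x)\tr{\tau}o(\vec x\,[y/x_i])$ from $x_i\tr{\tau}y$.

Position $i$ of $o$ is \emph{active} if some rule for $o$ tests it. It is \emph{receiving} if the target of some rule has a subterm $o(t_1,\dots,t_n)$ in which $t_i$ contains a variable received by that rule.

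\begin{definition}[\cite{vG11}]
A GSOS language without negative premises is \emph{simply WB cool} if
\begin{enumerate}
\item no rule tests an argument twice, or keeps a tested argument in its target;
\item premises labelled $\tau$ occur only in patience rules;
\item every active or receiving position has a patience rule.
\end{enumerate}
\end{definition}

In $\U$, the first two conditions hold by inspection. The active or receiving positions are among the counter positions of the $\op m_q$ and positions $1$, $3$ and $5$ of $\op u$. All of these have patience rules. In particular, the push rule does not test or receive $w$ or $s$, so it makes no position of $\op{cons}$ receiving.

\section{Selected proofs}

\subsection{From languages to programs}\label{app:prog}

\begin{proof}[Proof of Lemma~\ref{lem:prog}]
In case (E1), number the terms over $\N$ computably and bijectively, giving $C(0,\dots,k-1)$ the number $0$. The program $\Phi$ enumerates the finite derivations from the rules and the transitions listed by $p$. It prints those conclusions whose labels lie in $\Delta_\tau$. So it computes $F_C$ exactly. An isomorphism $h:X_p\to X_{p'}$ acts on terms and derivations by renaming leaves. The program $\Psi$ prints the pair consisting of a term and its renaming as soon as $r$ has revealed the necessary values of $h$.

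In case (E2), we first pass to a system $H_p$ in which negative premises are decidable. Its states are the natural numbers and all triples $v=(n,\alpha,m)\in\N\times\Delta_\tau\times\N$. Its transitions are
\[
n\tr{\tau}n,\qquad v\tr{\tau}n,\qquad v\tr{\alpha}m,\qquad\text{and}\qquad n\tr{\tau}v\ \text{ if $p$ lists $v$}.
\]
Relate the state $n$ of $X_p$ to the state $n$ of $H_p$, and to every listed triple with first component $n$. This is a branching bisimulation. So if $F_C$ preserves $\simeq$, then
\[
F_C(H_p;0,\dots,k-1)\simeq F_C(X_p;0,\dots,k-1).
\]

The set of initial labels of a state of $H_p$ does not depend on $p$. It is $\{\tau\}$ for a number and $\{\tau,\alpha\}$ for a triple $(n,\alpha,m)$. In a finite GSOS language, the initial labels of $o(t_1,\dots,t_n)$ can be computed from those of the $t_i$. Hence negative premises about terms over $H_p$ are decidable, and the transitions of these terms can be enumerated from $p$. Let $\Phi$ print those with labels in $\Delta_\tau$, numbering terms as before. An isomorphism $X_p\to X_{p'}$ extends computably to triples, giving an isomorphism $H_p\to H_{p'}$, and then to terms. This defines $\Psi$.
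\end{proof}

\subsection{A finite language for the slow operations}\label{app:finite}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Let $\U'$ be $\U$ with the patience rule for the fifth argument of $\op u$ removed, and with the read rule extended to $\beta=\tau$. This is a finite positive GSOS language.

Call a probe \emph{strict} if each of its edges is realized by a single transition $x_{i_j}\tr{\alpha_j}x_j$. Let $G'_\Theta$ be $G_\Theta$ restricted to strict probes. In the proof of Proposition~\ref{prop:impl}, keep the letter $?\alpha_j$ in $B_j$ also when $\alpha_j=\tau$. In $\U'$, the possible results of $B_j$ are then exactly the strict extensions of the probe by the given edge. The rest of that proof is unchanged, and shows that $G'_\Theta$ is definable up to $\br$ in $\U'$.

It remains to give a plan with $G'_\Theta$ strongly bisimilar to $D_K$. Let the number in a pair $(t,m)$ code either a node of $t$ or a single operator of $\mathcal L_K$ applied to nodes of $t$, with $0$ coding $\op d(0)$. Suppose that $t$ has $\ell$ nodes. The moves from $(t,m)$ are as follows.
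\begin{itemize}
\item If $m$ codes a node $i$, there is for each $\alpha\in\Delta_\tau$ an $\alpha$-move that appends $(i,\alpha,\ell)$ to $t$ and leads to the code of the node $\ell$.
\item If $m$ codes an operator applied to nodes, there is one move for each rule of that operator. It has the label of the conclusion and leads to the code of the target. If the rule has no premise, the shape is unchanged. Otherwise its only premise has the form $i\tr{\alpha}y$. The move then appends $(i,\alpha,\ell)$ to $t$, and $y$ is replaced by $\ell$ in the target.
\end{itemize}
This set of moves is c.e., since $K$ is decidable. Map each reachable state $(\pi,m)$ to the term coded by $m$, with every node replaced by its state in $\pi$. The graph of this map is a strong bisimulation between $G'_\Theta(X;x)$ and $D_K(X;x)$ that relates the initial states.
\end{proof}

\end{document}
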